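# A short proof of Goldstein's normal approximation theorem for hierarchical sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_{n+1}=F(X_{n,1},\dots,X_{n,k})$, where the $X_{n,i}$ are independent copies of $X_n$ and $F$ is a smooth averaging function. Goldstein proved that the standardized $X_n$ approaches the normal law at an explicit exponential rate in Wasserstein distance. We give a short proof whose only external input is the classical bound on the solution of Stein's equation. The idea is to measure errors against the standard deviation $\sigma_n$ of $X_n$ before determining how fast $\sigma_n$ decays. A deviation of fixed size from the limit has probability $O(\sigma_n^4)$, and this one estimate controls both the variance and the kurtosis. The resulting rate is slightly sharper than the original.

## 1. Introduction

### The theorem

Let $k\ge2$, $I=[a,b]$ and $\mathbf 1=(1,\dots,1)$. A function $F:I^k\to I$ is *averaging* if:

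* **(A1)** $\min_i x_i\le F(x)\le\max_i x_i$.
* **(A2)** $F$ is nondecreasing in each coordinate.
* **(A3)** For all $s<t$ in $I$ and all $i\ne j$, there is $z\in\{s,t\}^k$ with $z_i=s$, $z_j=t$ and $s<F(z)<t$.

It is *scaled averaging* if $F/F(\mathbf 1)$ is averaging. Given an $I$-valued random variable $X_0$, define
$$X_{n+1}=F(\mathbf X_n),\qquad \mathbf X_n=(X_{n,1},\dots,X_{n,k}),$$
where the $X_{n,i}$ are independent copies of $X_n$. Put
$$c_n=EX_n,\qquad \sigma_n^2=\operatorname{Var}X_n,\qquad W_n=\frac{X_n-c_n}{\sigma_n}.$$
Let $Z$ be standard normal. The Wasserstein distance is $d(U,V)=\sup_h|Eh(U)-Eh(V)|$, the supremum being over 1-Lipschitz $h$.

**Theorem.** *Let $X_0$ be nonconstant. Let $F:I^k\to I$ be twice continuously differentiable, and either averaging, or scaled averaging and homogeneous. Suppose that $X_n\to c$ in probability and that $\alpha=\nabla F(c\mathbf 1)$ is not a scalar multiple of a standard basis vector. Set*
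$$\varphi=\frac{\sum_i|\alpha_i|^3}{\left(\sum_i\alpha_i^2\right)^{3/2}}.$$
*Then $k^{-1/2}\le\varphi<1$, with $\varphi=k^{-1/2}$ if and only if all the $\alpha_i$ are equal. There is a constant $C$ such that*
$$d(W_n,Z)\le C(n+1)\varphi^n\qquad(n\ge0).$$
*If the nonzero $\alpha_i$ are not all equal, the factor $n+1$ can be omitted.*

In particular, $d(W_n,Z)\le C_\gamma\gamma^n$ for every $\gamma\in(\varphi,1)$. This is Goldstein's theorem [2, Theorem 1.1], under the same hypotheses.

### Previous work

Wehr and Woo [6] proved asymptotic normality, and Goldstein [2] obtained the rate. His argument is also presented in [1, Section 4.2], and Tuntapthai [5] adapts its approximately linear part to sums of two recursions. I know of no other proof of the rate. The argument has four components:

1. Three results imported from [6]: a superexponential large deviation estimate, a lower bound on $\sigma_n$ with the sharp exponential rate, and a convergence theorem for the normalized variance.
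2. An induction on $p$ giving exponential bounds on $E|X_n-c_n|^p$, used up to $p=8$ [2, Proposition 4.1].
3. A perturbation theorem for approximately linear recursions, which balances these upper and lower bounds through four auxiliary exponents [2, Theorem 3.1].
4. A contraction inequality, proved with the zero bias transformation of [3] and optimal couplings [2, Section 2].

### What is new

We replace components 1–3, including the imported results, by three short lemmas.

* Lemma 1 uses a single covariance to show that $\sigma_n=O(\sigma_{n+1})$. No sharp lower bound on the variance is needed in advance.
* Lemma 2 deduces the self-normalized tail bound $P(|X_n-c|>r)=O(\sigma_n^4)$.
* Lemma 3 turns this into one inequality for the linearization error. In $L^2$ it gives the decay rate of $\sigma_n$. In $L^4$ it shows that $W_n$ has bounded fourth moments.

There is no induction over moments, no moment above the fourth, and no balancing of exponents. This also improves $\gamma^n$ to $\varphi^n$ or $(n+1)\varphi^n$.

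Several ideas are retained from earlier work. The linearization, its truncation, and the extremal threshold argument in Lemma 2 are adapted from Wehr and Woo. The final step uses Goldstein's contraction and his estimate on test functions. We prove both directly, without zero biasing or optimal couplings.

The only result we quote is the following standard fact about a linear differential equation. It is also used in [2].

**Stein's bound** ([4]; [1, Lemma 2.4]). *If $h:\mathbb R\to\mathbb R$ is 1-Lipschitz, then the equation $f'(w)-wf(w)=h(w)-Eh(Z)$ has a solution $f\in C^1(\mathbb R)$ whose derivative is 2-Lipschitz.*

## 2. Proof for averaging functions

In this section $F$ is averaging. We write $\|\cdot\|_p$ for the $L^p$ norm and put $\xi_{n,i}=X_{n,i}-c_n$. Implied constants may depend on $F$, the law of $X_0$ and fixed parameters such as $r$ and $\varepsilon$, but never on $n$.

By bounded convergence, $c_n\to c$. Choose $s<t$ with $P(X_0\le s)>0$ and $P(X_0\ge t)>0$. By (A1) and induction, the same holds for every $X_n$, so $\sigma_n>0$. It therefore suffices to check each $O$-estimate below for large $n$.

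By (A1), $F(t\mathbf 1)=t$ for all $t\in I$, so $\sum_i\alpha_i=1$. By (A2), $\alpha_i\ge0$. Put
$$\lambda=\Big(\sum_i\alpha_i^2\Big)^{1/2},\qquad \beta_i=\alpha_i/\lambda .$$
Then $\sum_i\beta_i^2=1$, and every $\beta_i<1$ because at least two of the $\alpha_i$ are positive. Hence
$$\varphi=\sum_i\beta_i^3<1,\qquad \theta:=\Big(\sum_i\beta_i^4\Big)^{1/4}<1 .$$
Cauchy–Schwarz gives $1\le k\lambda^2$ and $\lambda^4\le(\sum_i\alpha_i)(\sum_i\alpha_i^3)=\varphi\lambda^3$. Thus
$$k^{-1/2}\le\lambda\le\varphi<1. \tag{1}$$
The first inequality is an equality exactly when all the $\alpha_i$ are equal, and the second exactly when the nonzero $\alpha_i$ are equal. This proves the assertions about $\varphi$.

### Step 1. The variance cannot collapse in one generation

**Lemma 1.** $\sigma_n=O(\sigma_{n+1})$.

*Proof.* Relabel so that $\alpha_1>0$. Choose $\delta\in(0,b-a)$ such that $\partial_1F\ge\alpha_1/2$ on $J^k$, where $J=I\cap[c-2\delta,c+2\delta]$. Let $n$ be so large that $|c_n-c|\le\delta$ and the event $A=\{X_{n,2},\dots,X_{n,k}\in J\}$ has probability at least $1/2$. Write
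$$X_{n+1}=F(c_n,X_{n,2},\dots,X_{n,k})+Q\,\xi_{n,1},$$
where
$$Q=\int_0^1\partial_1F(c_n+t\xi_{n,1},X_{n,2},\dots,X_{n,k})\,dt .$$
The integrand is nonnegative by (A2). On $A$ it is at least $\alpha_1/2$ for $t\le\delta/(b-a)$. So $Q\ge\kappa 1_A$, where $\kappa=\alpha_1\delta/(2(b-a))$.

The centered variable $\xi_{n,1}$ is independent of $X_{n,2},\dots,X_{n,k}$. Therefore
$$\sigma_n\sigma_{n+1}\ \ge\ \operatorname{Cov}(\xi_{n,1},X_{n+1})\ =\ E[Q\,\xi_{n,1}^2]\ \ge\ \tfrac12\kappa\,\sigma_n^2 .\qquad\square$$

### Step 2. One outlier cannot sustain a deviation

**Lemma 2.** *For every $r>0$, $\;T_n(r):=P(|X_n-c|>r)=O(\sigma_n^4)$.*

*Proof.* If $x\in I^k$ has $x_i=t\ne c$ and all its other coordinates equal $c$, then
$$|F(x)-c|<|t-c|. \tag{2}$$
Indeed, if $t>c$, then (A3) gives $z\in\{c,t\}^k$ with $z_i=t$ and $F(z)<t$, and (A2) gives $c\le F(x)\le F(z)<t$. The case $t<c$ is symmetric.

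Call $r>0$ *good* if $T_n(r)=O(\sigma_n^4)$. The number $b-a$ is good, and so is any number larger than a good one. Let $\rho$ be the infimum of the good numbers, and suppose that $\rho>0$.

Let $K$ be the set of $x\in I^k$ with $\max_i|x_i-c|\le\rho$ and with at most one coordinate different from $c$. It is compact, and $|F-c|<\rho$ on $K$ by (2). By uniform continuity, there is $\delta\in(0,\rho)$ such that $|F-c|\le\rho-\delta$ at every point of $I^k$ within sup-norm distance $\delta$ of $K$.

The vector $\mathbf X_n$ is such a point unless one of its coordinates differs from $c$ by more than $\rho+\delta$, or two of them differ from $c$ by more than $\delta$. Hence
$$T_{n+1}(\rho-\delta)\le k\,T_n(\rho+\delta)+\binom k2T_n(\delta)^2 .$$
The first term is $O(\sigma_n^4)$ because $\rho+\delta$ is good. So is the second, because Chebyshev's inequality and $c_n\to c$ give $T_n(\delta)=O(\sigma_n^2)$. By Lemma 1, $T_{n+1}(\rho-\delta)=O(\sigma_{n+1}^4)$. Thus $\rho-\delta$ is good, a contradiction. $\square$

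### Step 3. Linearization

Let $Y_n=\sum_i\beta_iW_{n,i}$, where the $W_{n,i}=\xi_{n,i}/\sigma_n$ are independent copies of $W_n$. Then $Y_n$ has mean $0$ and variance $1$.

**Lemma 3.** *The norms $\|W_n\|_4$ and $\|Y_n\|_4$ are bounded, and $\|W_{n+1}-Y_n\|_2=O(\lambda^n)$.*

*Proof.* Put $H(x)=F(x)-\alpha\cdot x$ and $R_n=H(\mathbf X_n)$. Then $c_{n+1}-c_n=ER_n$ and
$$\sigma_{n+1}W_{n+1}=\lambda\sigma_nY_n+(R_n-ER_n). \tag{3}$$
The triangle inequality in $L^2$ gives
$$|\sigma_{n+1}-\lambda\sigma_n|\le\|R_n\|_2. \tag{4}$$

Since $H$ is $C^2$ and $\nabla H(c\mathbf 1)=0$, there is $B>0$ with $|\partial_iH(x)|\le B\max_j|x_j-c|$ on $I^k$ for all $i$. Also $H(c_n\mathbf 1)=0$. The mean value theorem on the segment from $c_n\mathbf 1$ to $\mathbf X_n$ gives
$$|R_n|\le BD_nS_n, \tag{5}$$
where
$$D_n=\max\big\{|c_n-c|,\ \max_i|X_{n,i}-c|\big\},\qquad S_n=\sum_i|\xi_{n,i}| .$$
Note that $\|S_n\|_p\le k\sigma_n\|W_n\|_p$.

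Fix $\varepsilon>0$. On the event $\{D_n\le\varepsilon/(kB)\}$ we use (5). The complement has probability $O(\sigma_n^4)$, by Lemma 2 and $c_n\to c$, and there we use $|R_n|\le b-a$. This yields
$$\|R_n\|_p\le\varepsilon\,\sigma_n\|W_n\|_p+O\big(\sigma_n^{4/p}\big),\qquad p=2,4. \tag{6}$$

*The case $p=2$.* By bounded convergence $\sigma_n\to0$. Since $\varepsilon$ is arbitrary, (6) gives $\|R_n\|_2=o(\sigma_n)$. By (4),
$$\sigma_{n+1}/\sigma_n\to\lambda<1. \tag{7}$$
Consequently $\sum_{j\ge n}\sigma_j=O(\sigma_n)$, and
$$|c_n-c|\le\sum_{j\ge n}|ER_j|=O(\sigma_n). \tag{8}$$

*The case $p=4$.* Expanding the fourth power gives $EY_n^4\le\theta^4EW_n^4+3$, so $\|Y_n\|_4\le\theta\|W_n\|_4+2$. By (3) and (6),
$$\|W_{n+1}\|_4\le\frac{\sigma_n}{\sigma_{n+1}}\Big[(\lambda\theta+2\varepsilon)\|W_n\|_4+O(1)\Big].$$
By (7), the coefficient of $\|W_n\|_4$ tends to $\theta+2\varepsilon/\lambda$, which is less than $1$ for small $\varepsilon$. Hence $\|W_n\|_4$ is bounded, and so is $\|Y_n\|_4$.

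*Conclusion.* We now have $\|S_n\|_4=O(\sigma_n)$. Since $D_n\le|c_n-c|+S_n$, (8) gives $\|D_n\|_4=O(\sigma_n)$. By (5) and Cauchy–Schwarz,
$$\|R_n\|_2=O(\sigma_n^2).$$
So (4) gives $\sigma_{n+1}=\lambda\sigma_n(1+O(\sigma_n))$. Since $\sum_n\sigma_n<\infty$, it follows that $\sigma_n=O(\lambda^n)$. Finally, by (3), (4) and (7),
$$\|W_{n+1}-Y_n\|_2\le\frac{|\lambda\sigma_n-\sigma_{n+1}|+\|R_n\|_2}{\sigma_{n+1}}\le\frac{2\|R_n\|_2}{\sigma_{n+1}}=O(\lambda^n).\qquad\square$$

### Step 4. Contraction

For a bounded random variable $W$ with mean $0$ and variance $1$, define
$$\Delta(W)=\sup\Big\{\big|E[f'(W)-Wf(W)]\big| \;:\; f\in C^1(\mathbb R),\ f'\text{ is 1-Lipschitz}\Big\}.$$
Stein's bound gives $d(W,Z)\le2\Delta(W)$.

Adding an affine function to $f$ does not change the expectation, so the supremum may be restricted to $f$ with $f(0)=f'(0)=0$. For such $f$ we have $|f'(w)|\le|w|$ and $|f(w)|\le w^2/2$. In particular $\Delta(W)<\infty$. Moreover, $u(w)=f'(w)-wf(w)$ is locally Lipschitz, with $|u'(w)|\le1+\frac32w^2$ almost everywhere. By Cauchy–Schwarz and Lemma 3,
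$$|Eu(W_{n+1})-Eu(Y_n)|\le\|W_{n+1}-Y_n\|_2\Big(1+\tfrac32\|W_{n+1}\|_4^2+\tfrac32\|Y_n\|_4^2\Big)\le C\lambda^n,$$
with $C$ independent of $f$ and $n$. Thus
$$\Delta(W_{n+1})\le\Delta(Y_n)+C\lambda^n. \tag{9}$$

Next, since $\sum_i\beta_i^2=1$,
$$E[f'(Y_n)-Y_nf(Y_n)]=\sum_iE\big[\beta_i^2f'(Y_n)-\beta_iW_{n,i}f(Y_n)\big].$$
In the $i$th term, condition on $\sum_{j\ne i}\beta_jW_{n,j}=v$. The conditional expectation is $E[g'(W_n)-W_ng(W_n)]$, where $g(w)=\beta_if(\beta_iw+v)$. Since $g'$ is $\beta_i^3$-Lipschitz, this is at most $\beta_i^3\Delta(W_n)$ in absolute value. Summing over $i$,
$$\Delta(Y_n)\le\varphi\,\Delta(W_n). \tag{10}$$

Iterating (9) and (10), we obtain
$$d(W_n,Z)\le2\Delta(W_n)\le2\varphi^n\Delta(W_0)+2C\varphi^{n-1}\sum_{j=0}^{n-1}(\lambda/\varphi)^j .$$
By (1), the last sum is at most $n$. If the nonzero $\alpha_i$ are not all equal, then $\lambda<\varphi$ and the sum is bounded. This proves the theorem for averaging $F$.

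## 3. The scaled case

Let $F$ be homogeneous, let $s=F(\mathbf 1)$, and suppose that $G=F/s$ is averaging. As in [2], homogeneity shows that $\widetilde X_n=s^{-n}X_n$ is the hierarchical sequence generated by $G$. Its standardization is $\pm W_n$, and $\varphi$ is unchanged when $\alpha$ is rescaled. So if the hypotheses on the limit are understood to concern $\widetilde X_n$, as is natural in applications, Section 2 applies directly.

The literal hypothesis $X_n\to c$ also suffices. There is nothing to prove if $s=1$. If $s\neq1$, passing to the limit in the recursion gives $c=F(c\mathbf 1)=sc$, so $c=0$. Homogeneity then gives
$$F(x)=\lim_{t\downarrow0}F(tx)/t=\alpha\cdot x .$$
Thus $G$ is linear, and its gradient $\alpha/s$ is a probability vector with at least two positive entries. It follows that $\widetilde X_n$ has constant mean and variance $\big(\sum_i\alpha_i^2/s^2\big)^n\sigma_0^2\to0$. Hence $\widetilde X_n$ converges in probability to a constant, and Section 2 applies to it. The theorem is proved. $\blacksquare$

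**Remark (the order $\varphi^n$ cannot be improved in general).** Let $F(x)=\alpha\cdot x$ with positive weights summing to $1$, and suppose that $\mu=EW_0^3\ne0$. Then $W_n$ is a weighted sum of $k^n$ independent copies of $W_0$. Its weights $w_v>0$ satisfy $\sum_v w_v^2=1$, $\sum_v w_v^3=\varphi^n$ and $\max_v w_v\to0$. Since $\log Ee^{itW_0}=-t^2/2-i\mu t^3/6+O(t^4)$ near $t=0$,
$$Ee^{iW_n}=\exp\big(-\tfrac12-\tfrac{i}{6}\mu\varphi^n+o(\varphi^n)\big).$$
Therefore $d(W_n,Z)\ge|E\sin W_n|\sim\frac16e^{-1/2}|\mu|\varphi^n$. I do not claim that the factor $n+1$ is necessary when the nonzero $\alpha_i$ are equal.
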